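# A short proof that every slope characterizes the unknot

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kronheimer, Mrowka, Ozsváth and Szabó proved that the unknot is determined by any one of its nontrivial oriented Dehn surgeries. We give a short proof from the foundations of Heegaard Floer homology for closed manifolds and topological results that predate it. We do not quote genus detection, a non-vanishing theorem, the structure theorem for L-space knots, or any Floer-theoretic surgery formula.

## 1. Introduction

**Theorem 1** ([KMOS]). *Let $K$ be a knot in $S^3$, let $U$ be the unknot, and let $r\in\mathbb Q$. If there is an orientation-preserving diffeomorphism $S^3_r(K)\cong S^3_r(U)$, then $K=U$.*

### Previous proofs

The case $r=0$ is due to Gabai [Ga2], the non-integral case follows from [CGLS], and the case $r=\pm1$ is due to Gordon and Luecke [GL]. The proof in [KMOS] uses monopole Floer homology, taut foliations and contact structures. Ozsváth and Szabó gave Heegaard Floer proofs [OS4, OS6], and Gainullin [Gai] extended the theorem to null-homologous knots in L-spaces.

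The simplest route I know in the literature has four steps.

1. Surgery formulas express the Floer homology of $S^3_r(K)$ in terms of the knot Floer complex [OS3, Ra1, OS6].
2. If some surgery is an L-space, that complex is a staircase determined by the Alexander polynomial [OS5].
3. Knot Floer homology detects the genus [OS4]. Juhász's simplified proof [Ju] applies his decomposition theorem for sutured Floer homology to a Gabai hierarchy. That theorem is proved by matching holomorphic discs in two diagrams, using an extension of the Sarkar–Wang algorithm.
4. Correction terms, or the Casson–Walker invariant, force the Alexander polynomial to be trivial.

Immersed curves [HRW] make steps 1 and 2 pictorial, but rest on bordered Floer homology.

### What is new

Normalize the Alexander polynomial $\Delta_K\in\mathbb Z[t]$ by $\Delta_K(0)\ne0$ and $\Delta_K(1)=1$. We give a direct proof of the following known consequence of steps 1–3.

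**Proposition 2.** *If $S^3_n(K)$ is an L-space for some integer $n\ge1$, then $\deg\Delta_K=2g(K)$, and the power series $\Delta_K(t)/(1-t)$ has nonnegative coefficients.*

The proof rests on two arguments which, to my knowledge, are new.

- **An isolated generator replaces step 3.** From a hierarchy we build a diagram with a generator that no nonnegative domain avoiding the basepoints joins to any other (§3). It survives in homology without any count of holomorphic discs.
- **A rank count replaces steps 1 and 2.** For a large surgery, the complex of this same diagram splits into pieces with two levels. The identity $\partial^2=0$ then rules out cancellation in the Euler characteristic (§4).

We pass to large surgeries by a known dimension inequality, which is reproved in §6. We need neither the invariance of knot or sutured Floer homology, nor $\mathrm{Spin}^c$ structures, absolute gradings, nice diagrams or contact geometry.

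Several ideas are borrowed. Placing a decomposing surface in the Heegaard surface, and grading by the points on it, comes from [Ju]. Following a distinguished class up a hierarchy is in the spirit of [HKM]; see also the explicit generators in [AT]. Our finger moves are those commonly used to achieve admissibility. The minimality of the dual knot's Floer homology was proved with surgery formulas in [Ra2, He, Ef]. The maps $\Phi,\Psi$ below are the usual basepoint maps (see [Sa]). The use of the Casson–Walker invariant follows [BL].

## 2. What is assumed

Floer complexes are over $\mathbb F=\mathbb Z/2$.

Let $\boldsymbol\alpha,\boldsymbol\beta$ be transverse systems, each of $d$ disjoint oriented curves, on an oriented surface $\Sigma$. A *generator* is a set of $d$ intersection points, one on each curve. Its *sign* is the sign of the corresponding term of $\det(\alpha_i\cdot\beta_j)$. The *regions* are the components of $\Sigma\setminus(\boldsymbol\alpha\cup\boldsymbol\beta)$. A *domain from $\mathbf x$ to $\mathbf y$* is an integer combination $D$ of regions with $\partial(\partial_\alpha D)=\mathbf y-\mathbf x$. Here $\partial_\alpha D$ is the part of $\partial D$ on $\boldsymbol\alpha$.

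**(A) Floer foundations** [OS1]. Take a Heegaard diagram of a rational homology sphere $Y$, with two points $w,z$ off the curves. Let $C$ be the vector space spanned by the generators. Let $\partial_{ij}\colon C\to C$ count index-one holomorphic discs of multiplicity $i$ at $w$ and $j$ at $z$.

- **(A1)** Each disc counted has a nonnegative domain and joins generators of opposite signs.
- **(A2)** $\big(\sum u^iv^j\partial_{ij}\big)^2=0$, where $u,v$ are formal variables.
- **(A3)** Each of $\sum_i\partial_{i0}$ and $\sum_j\partial_{0j}$ has homology $\widehat{HF}(Y)$, whose dimension $h(Y)$ depends only on $Y$.
- **(A4)** Holomorphic triangles and quadrilaterals also have nonnegative domains. Their counts satisfy the Leibniz and homotopy associativity relations, separately for each total domain [OS1, §8]. This is used only in §6.

The signed count of generators is $\pm|H_1(Y)|$, so $h(Y)\ge|H_1(Y)|$. We call $Y$ an *L-space* if equality holds. A connected sum of lens spaces is an L-space, since it has a diagram with exactly $|H_1|$ generators.

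**(B) Hierarchies.** A *sutured manifold* is a compact oriented 3-manifold $M$ whose boundary is divided into subsurfaces $R_+,R_-$ with common boundary $\gamma$. A properly embedded oriented surface $S$ is *good* if it has no closed components and each of its boundary circles meets $\gamma$, transversely. *Decomposing* along $S$ gives
$$M'=M\setminus\big(S\times(-1,1)\big),\qquad R'_\pm=(R_\pm\cap M')\cup\big(S\times\{\pm1\}\big).$$

Cut a knot exterior along a minimal genus Seifert surface, with the two copies of the surface in $R_+$ and $R_-$ and one suture between them. Gabai's theorem says that *finitely many decompositions along good surfaces turn this sutured manifold into a product $F\times[-1,1]$ with $\gamma=\partial F\times\{0\}$* [Ga1, Theorem 4.2]. For this formulation see [Ju, Theorem 8.2 and Lemma 4.5], both of which are purely topological.

**(C) The Casson–Walker formula** [BL, Wa]. There is an invariant $\lambda$ of oriented rational homology spheres such that, for coprime $p,q>0$,
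$$\lambda(S^3_{p/q}(K))-\lambda(S^3_{p/q}(U))=\frac q{2p}\,\overline\Delta_K''(1),\qquad \overline\Delta_K=t^{-(\deg\Delta_K)/2}\Delta_K .$$

**(D) Cables** [Go, Sch, Se]. For coprime $p,q>0$, let $J$ be the curve of slope $p/q$ on the boundary of a tubular neighborhood of $K$. Then $S^3_{pq}(J)$ is the connected sum of $S^3_{p/q}(K)$ and a lens space of order $q$. Moreover,
$$2g(J)=2q\,g(K)+(p-1)(q-1),\qquad \Delta_J(t)=\Delta_K(t^q)\,\frac{(1-t)(1-t^{pq})}{(1-t^p)(1-t^q)} .$$
When $q=1$ we have $J=K$, and these statements are trivial.

## 3. An isolated generator

A *diagram* of a sutured manifold $M$ consists of the following.

- A properly embedded surface $\Sigma$, with $\partial\Sigma=\gamma$, dividing $M$ into $U_-\supset R_-$ and $U_+\supset R_+$.
- Systems $\boldsymbol\alpha,\boldsymbol\beta$ of equally many curves on $\Sigma$. The $\alpha$-curves bound disjoint discs that cut $U_-$ down to a collar of $R_-$. The $\beta$-curves do the same for $U_+$ and $R_+$.

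All collars are pinched along the sutures. A generator is *isolated* if no nonnegative domain vanishing near $\partial\Sigma$ joins it to a different generator, in either direction.

Let $M'$ be obtained by decomposing $M$ along a good surface $S$. Given a diagram $(\Sigma',\boldsymbol\alpha',\boldsymbol\beta')$ of $M'$, we extend it to a diagram of $M$. Write $\partial_\pm S=\partial S\cap R_\pm$. These two sets consist of the same number $\ell$ of arcs. Put $k=\ell-\chi(S)$.

**The surface.** Set
$$P=\big(\partial_+S\times[-1,0]\big)\cup\big(S\times\{0\}\big)\cup\big(\partial_-S\times[0,1]\big),\qquad \Sigma=\Sigma'\cup P .$$
Thus $P$ is a copy of $S$, glued to $\partial\Sigma'$ along $\partial_+S\times\{-1\}$ and $\partial_-S\times\{1\}$. We have $\partial\Sigma=\gamma$. Enlarge $M$ by external collars of $R_\pm$. Then $\Sigma$ is properly embedded, and its two sides are
$$U_-=U'_-\cup(S\times[-1,0])\cup\operatorname{collar}(R_-),\qquad U_+=U'_+\cup(S\times[0,1])\cup\operatorname{collar}(R_+).$$

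**The curves.** Every component of $S$ meets both $\partial_-S$ and $\partial_+S$. So $S$, viewed as a cobordism from $\partial_-S$ to $\partial_+S$, has a handle decomposition consisting of $k$ one-handles. Its cocores $a_1,\dots,a_k$ and extended cores $b_1,\dots,b_k$ have these properties:

- The $a_i$ are disjoint, end on $\partial_+S$, and cut $S$ into discs, each containing one arc of $\partial_-S$.
- The same holds for the $b_i$ with the signs exchanged.
- The arcs $a_i$ and $b_j$ are disjoint for $i\ne j$, while $a_i\cap b_i$ is a single point $e_i$.

The piece $U'_-$ is a collar of $R'_-$ with one-handles attached. Choose the collar so that their feet do not lie over $S\times\{-1\}$. Projecting across it gives a copy $S^\alpha\subset\Sigma'$ of $S$, disjoint from $\boldsymbol\alpha'$.

Join the copy of $a_i$ in $S^\alpha$ to $a_i\times\{0\}$ by $\partial a_i\times[-1,0]$. The result is a new $\alpha$-curve. It bounds the disc $a_i\times[-1,0]$, extended across the collar. In the same way, use the $b_i$ and a copy $S^\beta\subset\Sigma'$ of $S\times\{1\}$ to define $k$ new $\beta$-curves. The copies $S^\alpha$ and $S^\beta$ may overlap.

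The old and new curves form a diagram of $M$. Indeed, cutting $U_-$ along the old discs leaves a collar of $R_-$ with a thickened copy of $S$ attached along $\partial_-S$. The new discs are the thickened arcs $a_i$. Cutting along them reduces $S$ to discs, each attached along one arc, so what remains is a collar of $R_-$. The argument for $U_+$ is the same.

**Finger moves.** Each side of each $a_i\subset S^\alpha$ faces a disc of $S^\alpha\setminus\bigcup a_j$. That disc contains an arc of $\partial_-S$, whose endpoints lie on $\partial\Sigma$. From each side of each $a_i$, push a finger through this disc until its tip is close to such an endpoint. Keep the fingers disjoint, with their tips side by side.

Do the same for the $b_i\subset S^\beta$. Their fingers approach different points of $\partial\Sigma$, at level $1$ rather than $-1$. These isotopies change neither the old curves nor anything in $P$. They achieve the following.

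> $(*)$ Each side of each new curve borders a region that meets $\partial\Sigma$.

**The grading.** Let $A(\mathbf x)$ be the number of points of $\mathbf x$ in $P$. The only intersection points in $P$ are those of $\mathbf e=\{e_1,\dots,e_k\}$, and together they occupy all the new curves. Hence $0\le A\le k$. The generators with $A=k$ are exactly the sets $\mathbf x'\cup\mathbf e$, where $\mathbf x'$ is a generator of the old diagram.

Let $D$ be a domain from $\mathbf x$ to $\mathbf y$. Then $A(\mathbf y)-A(\mathbf x)$ is the net number of times $\partial_\alpha D$ enters $P$. It can enter only across the arcs $\sigma$ of $\partial_+S\times\{-1\}$. These arcs miss the $\beta$-curves, so the net crossing of $\sigma$ is the change in the multiplicity of $D$ along $\sigma$. Orienting each $\sigma$ as part of $\partial P$, we get
$$A(\mathbf y)-A(\mathbf x)=\pm\sum_\sigma\big(D(\text{end of }\sigma)-D(\text{start of }\sigma)\big),\tag{1}$$
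with a sign that depends only on conventions.

**Lemma 3.** *If $\mathbf x'$ is isolated, then so is $\mathbf x=\mathbf x'\cup\mathbf e$.*

*Proof.* Let $D\ge0$ vanish near $\partial\Sigma$ and join $\mathbf x$ and $\mathbf y$, in either direction. By (1), $A(\mathbf y)=k$, so $\mathbf y=\mathbf y'\cup\mathbf e$.

The two generators have the same point on each new curve. So the multiplicity of $D$ jumps by a constant $m$ across that curve. By $(*)$, the multiplicity is zero somewhere on each side of it. Hence both $m$ and $-m$ are multiplicities of $D$, and $m=0$.

Therefore $D|_{\Sigma'}$ is a nonnegative domain of the old diagram joining $\mathbf x'$ and $\mathbf y'$. It vanishes near $\partial\Sigma'$, because every component of $\partial\Sigma'$ meets $\partial\Sigma$. So $\mathbf y'=\mathbf x'$. ∎

A product has a diagram with no curves. Its only generator, the empty set, is isolated. Induction along the hierarchy in (B) now gives:

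**Corollary 4.** *The sutured complement of a minimal genus Seifert surface has a diagram with an isolated generator.* ∎

## 4. Proof of Proposition 2

We use the following inequality, proved in §6.

**Lemma 5** (Ozsváth–Szabó). *For every knot $K$ and integer $n\ge1$, we have $h(S^3_{n+1}(K))\le h(S^3_n(K))+1$.*

Assume $g=g(K)\ge1$, since the proposition is trivial for the unknot. Fix $N\ge n$ with $N>2g$, and put $Y=S^3_N(K)$. Lemma 5 gives $h(Y)=N$.

### Step 1: the diagram

Let $M$ be the knot exterior, with two parallel sutures of slope $N$. Let $S$ be a minimal genus Seifert surface whose boundary crosses each annulus $R_\pm$ exactly $N$ times, always in the same direction.

Decompose along $S$. Then $R'_\pm$ is $S\times\{\pm1\}$ with $N$ rectangles attached, each along one side. So $M'$ is the sutured complement of $S$.

Take the diagram of $M'$ from Corollary 4 and extend it as in §3. Here
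$$k=N+2g-1<2N,$$
and Lemma 3 gives an isolated generator with $A=k$.

Cap the two boundary circles of $\Sigma$ with meridian discs of the surgery solid torus, centered at $w$ and $z$. This gives a Heegaard diagram of $Y$. All $N$ arcs in (1) run from the same suture to the other. After naming $w$ and $z$ suitably, we conclude that
$$\partial_{ij}\ \text{ changes }A\text{ by }N(i-j).\tag{2}$$

Let $C_s$ be the span of the generators with $A=s$, and let $\mathcal H_s$ be the homology of $(C_s,\partial_{00})$. By (A1), the isolated generator spans a direct summand of $(C_k,\partial_{00})$. Thus
$$\mathcal H_k\ne0.\tag{3}$$

### Step 2: the Euler characteristic

This computation is standard; compare [Ra2, Proposition 3.1]. Put
$$E(t)=\sum_{\mathbf x}\operatorname{sign}(\mathbf x)\,t^{A(\mathbf x)}=\sum_s\chi(\mathcal H_s)\,t^s .$$
It is the determinant of the intersection matrix in which the points $e_i$ have weight $t$.

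The manifold $M$ is built from $R_-$ by one-handles dual to the $\alpha$-discs and two-handles along the $\beta$-curves. In the infinite cyclic cover $\widetilde M$, lift all the discs to one copy of $M$ cut along $S\times\{0\}$. Over an intersection point in $\Sigma'$, the chosen lifts meet. Over $e_i$, they meet after one deck translation. So the weighted matrix presents $H_1(\widetilde M,\widetilde R_-)$.

The preimage $\widetilde R_-$ consists of $N$ cyclically permuted strips. With rational coefficients there is therefore an exact sequence
$$0\to H_1(\widetilde M)\to H_1(\widetilde M,\widetilde R_-)\to\mathbb Q[t^{\pm1}]/(1+t+\dots+t^{N-1})\to0 .$$
Taking orders determines $E$ up to a unit of $\mathbb Q[t^{\pm1}]$. Also $|E(1)|=|H_1(Y)|=N$. After reversing one curve if necessary, we obtain
$$E(t)=t^a\,\Delta_K(t)\,(1+t+\dots+t^{N-1})\tag{4}$$
for some integer $a$.

The coefficient of $t^k$ in $E$ is $\pm\det(\alpha'_i\cdot\beta'_j)$. This matrix presents $H_1(M',R'_-)=H_1(M',S\times\{-1\})$, as does a Seifert matrix $V$ of $S$. Hence
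$$\chi(\mathcal H_k)=\pm\det V.\tag{5}$$

### Step 3: there is no cancellation

Since $0\le A<2N$, equation (2) splits $C$ into the $N$ summands
$$C_s\oplus C_{s+N},\qquad 0\le s<N,$$
each preserved by every $\partial_{ij}$. Reducing (4) modulo $t^N-1$ shows that each has Euler characteristic $1$. Since $h(Y)=N$, each has one-dimensional homology for both differentials in (A3).

Fix $s$. By (2), these two differentials are $\partial_{00}+\partial_{10}$ and $\partial_{00}+\partial_{01}$. They are the mapping cones of chain maps that induce
$$\Phi\colon\mathcal H_s\to\mathcal H_{s+N},\qquad\Psi\colon\mathcal H_{s+N}\to\mathcal H_s .$$
So $\Phi$ and $\Psi$ have the same rank $\rho$, and
$$\dim\mathcal H_s+\dim\mathcal H_{s+N}=2\rho+1 .$$

The coefficient of $uv$ in (A2) reads
$$\partial_{01}\partial_{10}+\partial_{10}\partial_{01}=\partial_{00}\partial_{11}+\partial_{11}\partial_{00}.$$
Since $\partial_{01}$ vanishes on $C_s$, this gives $\Psi\Phi=0$. Similarly $\Phi\Psi=0$. By rank–nullity, each of $\mathcal H_s$ and $\mathcal H_{s+N}$ has dimension at least $2\rho$. Hence $4\rho\le2\rho+1$, and $\rho=0$.

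Thus $\mathcal H_s\oplus\mathcal H_{s+N}$ has dimension $1$ and Euler characteristic $1$. It follows that
$$\chi(\mathcal H_s)=\dim\mathcal H_s\qquad\text{for all }s.\tag{6}$$

### Step 4: conclusion

By (3), (5) and (6), $\det V\ne0$. So $\Delta_K(t)=\det(V-tV^{T})$ has degree $2g$.

Write $\Delta_K(t)/(1-t)=\sum_{j\ge0}c_jt^j$. For $j<N$, equation (4) shows that $c_j$ is a coefficient of $E$, so $c_j\ge0$ by (6). For $j\ge N$ we have $c_j=\Delta_K(1)=1$. ∎

## 5. Proof of Theorem 1

For $r=0$ we may quote Gabai [Ga2], as [KMOS] does. The end of §6 also derives that case from Proposition 2. By taking mirror images, assume $r=p/q$ with $p,q>0$ coprime.

Let $J$ be the cable in (D). Then $S^3_{pq}(J)$ is a connected sum of lens spaces, so Proposition 2 applies to $J$. Comparing the genus and degree in (D) gives $\deg\Delta_K=2g$, where $g=g(K)$.

Again write $\Delta_K(t)/(1-t)=\sum c_jt^j$. By (D),
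$$\frac{\Delta_J(t)}{1-t}=\Big(\sum_jc_jt^{qj}\Big)\big(1+t^p+\dots+t^{(q-1)p}\big).$$
Since $p$ and $q$ are coprime, the coefficient of $t^{qj}$ on the right is $c_j$. So every $c_j\ge0$, and $c_0=\Delta_K(0)>0$.

Suppose $g\ge1$, and put $c_{-1}=0$. The symmetry of $\Delta_K$ and summation by parts give
$$\tfrac12\overline\Delta_K''(1)=\sum_{j=0}^{g-1}(g-j)^2(c_j-c_{j-1})=\sum_{j=0}^{g-1}(2g-2j-1)\,c_j>0 .$$
But $S^3_r(K)$ and $S^3_r(U)$ are diffeomorphic as oriented manifolds, so (C) gives $\overline\Delta_K''(1)=0$. Hence $g=0$ and $K=U$. ∎

## 6. Proof of Lemma 5

The lemma follows from the surgery exact triangle for $\widehat{HF}$. For completeness, here is the argument of [OS2, §9], reduced to what the inequality needs.

**The curves.** Take a Heegaard diagram $(\Sigma;\alpha_1,\dots,\alpha_d;\beta_1,\dots,\beta_{d-1})$ of the knot exterior. Away from the $\beta_j$, draw curves $\eta_0,\eta_2$ of slopes $n,\infty$ that cross once. One smoothing of this crossing has slope $n+1$. Perturb it to a curve $\eta_1$ that runs close to $\eta_0\cup\eta_2$ and crosses each of them once. The three curves bound two long, narrow triangles.

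For $i=0,1,2$, let $\boldsymbol\beta^i$ consist of $\eta_i$ and small Hamiltonian translates of the $\beta_j$. Any two translates of the same curve should meet twice.

Call a region of the whole diagram *thin* if it lies in one of the two narrow triangles or between translates, and *thick* otherwise. The $\alpha$-curves cross the thin parts in short arcs. Put the basepoint $z$ in a thick region.

Let $G_i$ be the set of generators of $(\boldsymbol\alpha,\boldsymbol\beta^i)$. Passing to nearest points gives a bijection $G_1=G_0\sqcup G_2$. Exchange the indices $0$ and $2$ if necessary, so that the sides of the narrow triangles occur in the order used to count $(\boldsymbol\beta^0,\boldsymbol\beta^1,\boldsymbol\beta^2)$-triangles. This does not affect the desired inequality.

**The maps.** Count holomorphic polygons missing $z$ with weight $T^m$, where $m$ is the sum of the multiplicities in the thick regions. A nonzero thin periodic domain has coefficients of both signs. So only finitely many nonnegative domains have given corners and weight, and the counts lie in $\mathbb F[[T]]$. Let $B_i$ be the resulting complex with basis $G_i$.

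Let $\Theta_{01},\Theta_{12}$ be the top-degree generators for $(\boldsymbol\beta^0,\boldsymbol\beta^1)$ and $(\boldsymbol\beta^1,\boldsymbol\beta^2)$. Every domain that involves only these three systems and misses $z$ is thin. The two generators are cycles, because the bigons between translates cancel in pairs.

Their product is also zero. Each contributing domain consists of one narrow triangle and a disjoint part among the translates. By the Riemann mapping theorem, exchanging the two narrow triangles pairs off these contributions.

By (A4), counting triangles with a corner at $\Theta_{01}$ or $\Theta_{12}$ gives chain maps $f_1\colon B_0\to B_1$ and $f_2\colon B_1\to B_2$. Counting quadrilaterals gives a map $Q$ with $f_2f_1=\partial Q+Q\partial$. Hence
$$\delta=\begin{pmatrix}\partial&0&0\\ f_1&\partial&0\\ Q&f_2&\partial\end{pmatrix}$$
is a differential on $B_0\oplus B_1\oplus B_2$.

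**Setting $T=0$.** Now only thin domains count. Every region of $(\boldsymbol\alpha,\boldsymbol\beta^i)$ contains a thick region, so $\partial=0$.

A thin triangle for $f_1$ or $f_2$ has only short $\alpha$-edges, so it joins nearest generators. Its domain consists of $d$ disjoint embedded wedges issuing from the points of $\Theta_{01}$ or $\Theta_{12}$. The Riemann mapping theorem gives it count $1$.

Thus at $T=0$ the map $f_1$ is the inclusion of $G_0$, and $f_2$ is the projection onto $G_2$. They form a short exact sequence. So $\delta$ is acyclic at $T=0$, whatever $Q$ is.

**The inequality.** The rank of $\delta$ over the field $\mathbb F((T))$ is at least its rank at $T=0$. So $\delta$ is acyclic over this field too. The long exact sequences of its three-step filtration give
$$\dim H_*(B_1)\le\dim H_*(B_0)+\dim H_*(B_2).\tag{7}$$

In a diagram of a rational homology sphere, at most one domain missing $z$ joins two given generators. Weights are additive, so rescaling the generators by powers of $T$ removes them. The terms of (7) are therefore $h(S^3_{n+1}(K))$, $h(S^3_n(K))$ and $h(S^3)=1$. ∎

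**The slope zero.** Suppose $S^3_0(K)\cong S^1\times S^2$. Run the same argument with $n=0$, using a weakly admissible diagram for the zero-surgery. Give the thick regions positive integer weights such that its generating periodic domain has total weight $b\ne0$.

Its complex then computes $\widehat{HF}(S^1\times S^2)$ with twisted coefficients in $\mathbb F((T))$, which is independent of the diagram [OS2, §8]. The genus-one diagram has two generators and differential $1+T^b$, up to a unit, so this homology vanishes. By (7), $S^3_1(K)$ is an L-space.

The knot exterior and its zero-surgery have the same Alexander module, so $\Delta_K=1$. Proposition 2 gives $g(K)=0$.

## References

- [AT] A. Alfieri, C. C. Tsang, *Heegaard Floer theory and pseudo-Anosov flows I*, arXiv:2504.15420.
- [BL] S. Boyer, D. Lines, *Surgery formulae for Casson's invariant and extensions to homology lens spaces*, J. Reine Angew. Math. 405 (1990).
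- [CGLS] M. Culler, C. Gordon, J. Luecke, P. Shalen, *Dehn surgery on knots*, Ann. of Math. 125 (1987).
- [Ef] E. Eftekhary, *Knots which admit a surgery with simple knot Floer homology groups*, arXiv:1003.3567.
- [Ga1] D. Gabai, *Foliations and the topology of 3-manifolds*, J. Differential Geom. 18 (1983).
- [Ga2] D. Gabai, *Foliations and the topology of 3-manifolds III*, J. Differential Geom. 26 (1987).
- [Gai] F. Gainullin, *Heegaard Floer homology and knots determined by their complements*, arXiv:1504.06180.
- [GL] C. Gordon, J. Luecke, *Knots are determined by their complements*, J. Amer. Math. Soc. 2 (1989).
- [Go] C. Gordon, *Dehn surgery and satellite knots*, Trans. Amer. Math. Soc. 275 (1983).
- [He] M. Hedden, *On Floer homology and the Berge conjecture on knots admitting lens space surgeries*, Trans. Amer. Math. Soc. 363 (2011).
- [HKM] K. Honda, W. Kazez, G. Matić, *The contact invariant in sutured Floer homology*, Invent. Math. 176 (2009).
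- [HRW] J. Hanselman, J. Rasmussen, L. Watson, *Bordered Floer homology for manifolds with torus boundary via immersed curves*, J. Amer. Math. Soc. 37 (2024).
- [Ju] A. Juhász, *Floer homology and surface decompositions*, Geom. Topol. 12 (2008).
- [KMOS] P. Kronheimer, T. Mrowka, P. Ozsváth, Z. Szabó, *Monopoles and lens space surgeries*, Ann. of Math. 165 (2007).
- [OS1] P. Ozsváth, Z. Szabó, *Holomorphic disks and topological invariants for closed three-manifolds*, Ann. of Math. 159 (2004).
- [OS2] P. Ozsváth, Z. Szabó, *Holomorphic disks and three-manifold invariants: properties and applications*, Ann. of Math. 159 (2004).
- [OS3] P. Ozsváth, Z. Szabó, *Holomorphic disks and knot invariants*, Adv. Math. 186 (2004).
- [OS4] P. Ozsváth, Z. Szabó, *Holomorphic disks and genus bounds*, Geom. Topol. 8 (2004).
- [OS5] P. Ozsváth, Z. Szabó, *On knot Floer homology and lens space surgeries*, Topology 44 (2005).
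- [OS6] P. Ozsváth, Z. Szabó, *Knot Floer homology and rational surgeries*, Algebr. Geom. Topol. 11 (2011).
- [Ra1] J. Rasmussen, *Floer homology and knot complements*, arXiv:math/0306378.
- [Ra2] J. Rasmussen, *Lens space surgeries and L-space homology spheres*, arXiv:0710.2531.
- [Sa] S. Sarkar, *Moving basepoints and the induced automorphisms of link Floer homology*, Algebr. Geom. Topol. 15 (2015).
- [Sch] H. Schubert, *Knoten und Vollringe*, Acta Math. 90 (1953).
- [Se] H. Seifert, *On the homology invariants of knots*, Quart. J. Math. Oxford 1 (1950).
- [Wa] K. Walker, *An Extension of Casson's Invariant*, Ann. of Math. Studies 126 (1992).
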